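\documentclass[epj]{svjour}
\usepackage{amsmath}
\begin{document}

\title{Thermal Milli-charged Dark Matter at the Threshold of the Stueckelberg $Z'$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
A hidden Dirac fermion in the Stueckelberg $Z'$ model was proposed in 2007 as thermal dark matter with electric charge near $0.06\,e$, a value that has since been excluded.
We show that the same Lagrangian can give the entire observed density by freeze-out with a charge of about $2\times10^{-11}e$ or less, if the $Z'$ lies just above the pair threshold.
Kinetic equilibrium fails in this regime.
We bound the relic density analytically from both sides using the momentum-dependent Boltzmann equation, at leading order in the invisible branching ratio of the $Z'$ and with no Maxwellian ansatz.
For $Z'$ masses on the $\omega$, $\phi$ or $J/\psi$ peak, the required charge is below the present direct detection limit and annihilation at recombination is negligible.
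}
\maketitle

\section{Stueckelberg $Z'$ Model with Small Mixing}

K\"ors and Nath \cite{KN} coupled a hidden gauge field $C_\mu$ to the hypercharge field $B_\mu$ of the standard model (SM) through a Stueckelberg mass term. Cheung and Yuan \cite{CY} added a Dirac fermion $\chi$ of mass $m$, so that
\begin{align}
{\cal L}={}&{\cal L}_{\rm SM}-\tfrac14C_{\mu\nu}C^{\mu\nu}
+\tfrac12(\partial_\mu\sigma+M_1C_\mu+M_2B_\mu)^2\nonumber\\
&+\bar\chi\,(i\gamma^\mu\partial_\mu-g_X\gamma^\mu C_\mu-m)\,\chi .
\label{lag}
\end{align}
We add nothing to this Lagrangian. In particular there is no kinetic mixing, which would make the electric charge of $\chi$ independent of the $Z'$ couplings \cite{FLN}.

Let $\delta=M_2/M_1\ll1$, and let the $Z'$ mass $M\simeq M_1$ be well below $m_Z$. To first order in $\delta$, the photon and the $Z'$ couple as
\begin{equation}
-{\cal L}_{\rm int}=(eJ_{\rm em}-\epsilon g_XJ_X)\cdot A+(g_XJ_X+\epsilon eJ_{\rm em})\cdot Z',
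\end{equation}
where $J_X^\mu=\bar\chi\gamma^\mu\chi$ and $\epsilon=\delta\cos\theta_W$. The charge of $\chi$ in units of $e$ thus has magnitude
\begin{equation}
q=\epsilon g_X/e .
\end{equation}

\section{Hidden Fermions near Threshold}

In \cite{CY} the relic density was obtained with weak scale masses and $q\simeq0.06$. The thermal average over the $Z'$ pole was refined in \cite{FLN}. Such charges are no longer allowed. Decoupling from the baryons requires $q\lesssim10^{-6}$ at $m=1$ GeV \cite{MYZ}, and direct searches now reach $q$ of a few times $10^{-11}$ \cite{Hambye,DAMIC}. Later studies have turned to freeze-in \cite{FZZ}, or to a milli-charged component that is only a small fraction of the dark matter \cite{ANW,CP}. We know of no earlier freeze-out solution of (\ref{lag}) that supplies all of the dark matter and passes the direct searches.

Consider the region
\begin{equation}
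\beta\equiv\sqrt{1-4m^2/M^2}\ll1 .
\end{equation}
The partial widths of the $Z'$ are
\begin{equation}
\Gamma_\chi=\frac{g_X^2\beta m}{4\pi},\qquad
\Gamma_{\rm SM}=\frac23\,\alpha\epsilon^2Nm .
\end{equation}
Here $N$ is the $e^+e^-$ cross section into leptons and hadrons through an $s$-channel photon at energy $M$, in units of $4\pi\alpha^2/3M^2$. Define the invisible branching ratio $b$ and a reduced width $\Gamma$ by
\begin{equation}
b=\frac{\Gamma_\chi}{\Gamma_\chi+\Gamma_{\rm SM}},\qquad
\Gamma=(1-b)\Gamma_\chi=b\,\Gamma_{\rm SM}.
\end{equation}
Since $\Gamma_\chi\Gamma_{\rm SM}=\frac23\alpha^2q^2\beta Nm^2$, we have
\begin{equation}
q=\frac{\Gamma}{\alpha m}\sqrt{\frac{3}{2\beta Nb(1-b)}} .
\label{qGamma}
\end{equation}
Annihilation through an on-shell $Z'$ proceeds at a rate proportional to $\Gamma$. At fixed $b$ it is therefore linear in the charge, while scattering in a detector is quadratic.

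It is well known that a narrow resonance permits small couplings \cite{GS} and prolongs annihilation \cite{IMY}, and this has been used for neutral dark matter with a dark photon \cite{FS,BHS}. The difficulty is that the usual thermal average is then invalid, because elastic scattering is too slow to maintain kinetic equilibrium. The momentum distribution has been followed numerically in \cite{Binder}. The closest analytic work is that of B\'elanger et al.\ \cite{BCDJ}. They found the scaling $\Omega\propto\beta^2/\Gamma$ by assuming that self-interactions keep the distribution Maxwellian. For $b\ll1$ the present model has no such self-interactions. We therefore derive inequalities that do not need them.

\section{Astrophysical Implication}

\subsection{Relic density calculation}

We take
\begin{equation}
0.1\le m/{\rm GeV}\le2,\qquad 0.01\le\beta\le0.02,\qquad b\ll1 ,
\label{range}
\end{equation}
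with a standard radiation era and no $\chi$--$\bar\chi$ asymmetry. Let $Y=n_\chi/s$, where $s=2\pi^2h_*T^3/45$ is the entropy density. The Hubble rate is $H=0.331\sqrt{g_*}\,T^2/M_P$ with $M_P=2.435\times10^{18}$ GeV. The observed $\Omega h^2=0.120$ \cite{Planck}, shared equally by $\chi$ and $\bar\chi$, corresponds to
\begin{equation}
Y_{\rm obs}=2.19\times10^{-10}\,{\rm GeV}/m .
\end{equation}
In numerical formulas below, $m$ and $\Gamma$ are in GeV.

\subsubsection*{The kinetic equation}

Let $f$ be the occupation number of a $\chi$ with momentum $P$ and energy $E$, and let $f_{\rm eq}={\rm e}^{-E/T}$. Primes refer to its annihilation partner. The $Z'$ decays in much less than a Hubble time. Its occupation number is therefore
\begin{equation}
F=b\langle ff'\rangle+(1-b)f_{\rm eq}f'_{\rm eq},
\end{equation}
where the brackets average over decay angles. The collision term for $\chi\bar\chi\leftrightarrow Z'$ is proportional to
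\begin{equation}
\Gamma_\chi(ff'-F)=\Gamma(ff'-f_{\rm eq}f'_{\rm eq})+b\,\Gamma_\chi(ff'-\langle ff'\rangle).
\label{split}
\end{equation}
The last term is resonant elastic scattering. It conserves number and energy, is of relative order $b$, and will be dropped. All our results are at leading order in $b$, and we have not computed the coefficient of the correction. We also drop relative corrections of order $\beta^2$.

The other omissions are much smaller. For the benchmarks below, the total width is at most about $10^{-7}(M-2m)$. Scattering on the plasma has a rate of order $(\alpha^2q^2M_P/m)H\sim10^{-7}H$, times a Coulomb logarithm.

Write $P=m\sinh y$ and $\beta=\tanh(\xi/2)$. Two particles can have invariant mass $M$ only if
\begin{equation}
|y-y'|\le\xi\le y+y' .
\label{triangle}
\end{equation}
Let $\Theta$ equal one when (\ref{triangle}) holds and zero otherwise. The spin-summed squared amplitude for $Z'\to\chi\bar\chi$ is $48\pi M\Gamma_\chi/\beta$. Using the mass-shell delta function to integrate over the angle between the momenta, one finds at fixed comoving momentum
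\begin{equation}
\frac{\partial f}{\partial t}=-\frac{3M\Gamma}{2\beta EP}\int dE'\,\Theta\,(ff'-f_{\rm eq}f'_{\rm eq}).
\label{boltz}
\end{equation}
The limits of integration are $E'=m\cosh(y\mp\xi)$, so that
\begin{equation}
\int dE'\,\Theta=2P\sinh\xi\simeq4\beta P .
\label{width}
\end{equation}

It is convenient to use the variables
\begin{equation}
p=\frac{P}{s^{1/3}},\qquad k=\frac{2m\beta}{s^{1/3}},\qquad dY=\frac{p^2f\,dp}{\pi^2}.
\end{equation}
Each particle keeps its $p$. The resonant relative momentum $k$ grows as $\dot k=Hk$ and will serve as the time. Equation (\ref{boltz}) becomes
\begin{equation}
\partial_k\,dY=-\lambda\,dY\int\frac{m^2}{EE'}\,\frac{\Theta\,dY'}{pp'}+\text{production},
\label{master}
\end{equation}
where
\begin{equation}
\lambda=\frac{6\pi^2\Gamma}{Hk^2}=25.8\,\frac{h_*^{2/3}}{g_*^{1/2}}\,\frac{\Gamma M_P}{m^2\beta^2}.
\label{lambda}
\end{equation}
In the SM, $h_*^{2/3}/g_*^{1/2}\ge1.35$. Hence
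\begin{equation}
\lambda\ge\lambda_0\equiv34.8\,\frac{\Gamma M_P}{m^2\beta^2}.
\end{equation}
For $P,P'=O(m\beta)$ one has $EE'\simeq m^2$, and (\ref{triangle}) reduces to
\begin{equation}
|p-p'|\le k\le p+p' .
\label{nrtri}
\end{equation}

\subsubsection*{The high momentum tail}

Put $x=m/T$ and $z=P/T$. Let $L\sim20$ be a number to be fixed later. We bound the particles with
\begin{equation}
p>p_L\equiv L/1.674
\end{equation}
by counting all that are ever produced, as if none annihilated.

During production $g_*,h_*\ge10.7$, so $s^{1/3}\ge1.674\,T$ and $p>p_L$ implies $z>L$. We set $g_*=h_*=10.7$, which overestimates the yield, and define
\begin{equation}
\Lambda=\frac{12\Gamma}{x^2H}=11.1\,\frac{\Gamma M_P}{m^2},\qquad c=\frac{45}{2\pi^4h_*}=0.0216 .
\end{equation}
Since $E'\ge{\rm e}^{-\xi}E$, we have $E+E'\ge aE$ with $a=2/(1+\beta)$. By (\ref{boltz}) and (\ref{width}), the yield produced in $dx\,dz$ is at most
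\begin{equation}
c\Lambda\,\frac{x^2z^2}{r}\,{\rm e}^{-ar}\,dx\,dz,\qquad r=\sqrt{x^2+z^2}.
\label{source}
\end{equation}
Integrating over all $x$ and over $z>L$ gives
\begin{equation}
Y_{\rm tail}\le\frac{c\Lambda}{a}\int_L^\infty z^3K_1(az)\,dz\simeq\frac{c\Lambda}{4}L^{5/2}{\rm e}^{-aL}.
\label{tail}
\end{equation}

Expression (\ref{source}) is symmetric in $x$ and $z$. The total production after $x=2L$ is therefore given by (\ref{tail}) with $L\to2L$, and is negligible. For our benchmarks, off-resonance production at $T\sim m$ puts a negligible yield above $p_L$. The same is true of any thermal population left over from above the weak scale.

\subsubsection*{Slow particles at $x=2L$}

We need one initial estimate, for particles with $P\le3m\beta$. These particles and their partners occupy a region much smaller than the thermal momentum $\sqrt{mT}$. At leading order in $\beta^2x$ we may thus set $f'=f$ in (\ref{boltz}), which gives
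\begin{equation}
\dot f=-12\Gamma(f^2-f_{\rm eq}^2).
\label{local}
\end{equation}

For $x\ge L$ we have $f_{\rm eq}\le{\rm e}^{-L}$. Then $u=f-{\rm e}^{-L}$ obeys $\dot u\le-12\Gamma u^2$ whenever it is positive. Let the subscripts 0 and 1 on $t$ and $k$ denote $x=L$ and $x=2L$. Whatever the value of $f(t_0)$,
\begin{equation}
f(t_1)\le{\rm e}^{-L}+\frac1{12\Gamma(t_1-t_0)} .
\end{equation}
By (\ref{lambda}), $12\Gamma\,dt=2\lambda k\,dk/\pi^2$. As $k_0\le k_1/2$, it follows that $12\Gamma(t_1-t_0)\ge3\lambda_0k_1^2/4\pi^2$. Also $\lambda_0k_1^2/\pi^2\le6\Gamma/H(t_1)\le2\Lambda L^2$. Consequently
\begin{equation}
f(t_1)\le\frac{\zeta\pi^2}{\lambda_0k_1^2},\qquad \zeta=\frac43+2\Lambda L^2{\rm e}^{-L}.
\label{zeta}
\end{equation}
We shall check that $\zeta\le9/2$.

This is the only use of the expansion (\ref{local}), and the result is insensitive to it. Even $\zeta=25$ would raise the bound below by only about $10\%$ at $\beta=0.012$.

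\subsubsection*{Upper bound}

The final abundance is decided later, when $k$ is comparable to the width of the distribution and no local expansion is available. Instead we use the following consequence of (\ref{nrtri}): \emph{any two} values of $p$ in the shell
\begin{equation}
{\cal S}_k=\{k/2\le p\le3k/2\}
\end{equation}
are resonant at time $k$. This shell sweeps outward through the whole distribution. Define
\begin{equation}
\psi(p,k)=\begin{cases}1,&p\le k/2,\\[2pt] \dfrac{3k}{4p}-\dfrac12,&p\in{\cal S}_k,\\[6pt] 0,&p\ge3k/2,\end{cases}
\end{equation}
and
\begin{equation}
Q(k)=\int\psi^2\,dY,\qquad X(k)=\int_{{\cal S}_k}\frac{\psi\,dY}{p}.
\end{equation}

The function $\psi$ is continuous. Its derivative $\partial_k\psi$ equals $3/4p$ inside the shell and zero outside. We differentiate $Q$ for $k\ge k_1$ using (\ref{master}), and keep only those losses in which both particles lie in ${\cal S}_k$:
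\begin{align}
\frac{dQ}{dk}&\le\frac32X-\lambda_0\int_{{\cal S}_k}\frac{\psi^2dY}{p}\int_{{\cal S}_k}\frac{dY'}{p'}\nonumber\\
&\le\frac32X-\lambda_0X^2\;\le\;\frac{9}{16\lambda_0}.
\label{key}
\end{align}
The second step is the Cauchy--Schwarz inequality. The third maximizes over $X$, so the shape of the distribution has dropped out.

For the initial value we use $\int\psi^2p^2dp=k^3/24+k^3/12=k^3/8$. With (\ref{zeta}) this gives
\begin{equation}
Q(k_1)\le\frac{\zeta k_1}{8\lambda_0}\le\frac{9k_1}{16\lambda_0}.
\end{equation}
Hence $Q(k)\le9k/16\lambda_0$ for all $k\ge k_1$. At $k=2p_L$ every particle with $p\le p_L$ has $\psi=1$, and afterwards their number can only fall. The relic yield therefore satisfies
\begin{equation}
Y_\infty\le\frac{9p_L}{8\lambda_0}+Y_{\rm tail}=0.0193\,\frac{L\beta^2m^2}{\Gamma M_P}+Y_{\rm tail}.
\label{upper}
\end{equation}

The constant $9/8$ is close to the best possible. For a thin shell of particles at $p=p_L$, (\ref{master}) reads $dY/dk=-\lambda Y^2/p_L^2$ until $k=2p_L$. With constant $\lambda$ and a large initial yield, this leaves $p_L/2\lambda$. No bound that is independent of the shape can thus improve on $9/8$ by more than a factor $9/4$.

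\subsubsection*{Lower bound}

A lower bound is needed to ensure that the observed density is reached at a coupling large enough for $\chi$ to have thermalized. Let $k_s$ correspond to $x=10$, and let $\lambda_1$ be the largest value of $\lambda$ for $k\ge k_s$.

First we show that, for all $p\ge p'$,
\begin{equation}
W(p,p')\equiv\int_{k_s}^\infty\frac{m^2}{EE'}\,\frac{\lambda\,\Theta\,dk}{pp'}\le\frac{2\lambda_1}{k_s}.
\label{W}
\end{equation}
Condition (\ref{triangle}) always implies $k\le p+p'$, so we may assume $p+p'>k_s$. If $p'\ge p/2$, then $pp'\ge\frac29(p+p')^2$ and
\begin{equation}
W\le\frac{9\lambda_1}{2}\,\frac{p+p'-k_s}{(p+p')^2}\le\frac{9\lambda_1}{8k_s}.
\end{equation}
If $p'<p/2$, then $y-y'\le\xi$ forces $P=O(m\beta)$, and (\ref{nrtri}) applies. For $p\ge k_s$ the allowed interval of $k$ has length at most $2p'$, so $W\le2\lambda_1/p\le2\lambda_1/k_s$. For $p<k_s$ it has length at most $p'$, and $p>2k_s/3$, so $W\le3\lambda_1/2k_s$. This proves (\ref{W}).

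Now let $\Sigma(k)$ be the yield still to be produced after time $k$. The sum $U=Y+\Sigma$ is continuous, never increases, and tends to $Y_\infty$. Put $Y_s=k_s/2\lambda_1$ and suppose that $\Sigma(k_s)\ge Y_s$.

If $U$ never falls to $Y_s$, then $Y_\infty\ge Y_s$. Otherwise consider the moment at which $U=Y_s$. The particles then present, together with all those produced later, have total yield $Y_s$. They are the only possible annihilation partners from then on. By (\ref{W}), each particle meets a remaining optical depth of at most $2\lambda_1Y_s/k_s=1$, and so survives with probability at least $1/{\rm e}$. In both cases
\begin{equation}
Y_\infty\ge\frac{k_s}{2{\rm e}\lambda_1}\simeq\frac{0.188}{\sqrt{g_*}}\,\frac{\beta^3m^2}{\Gamma M_P},
\label{lower}
\end{equation}
where $g_*\simeq h_*\le50$ is taken at $T=m/10$.

\subsubsection*{The required charge}

Define
\begin{align}
\Gamma_+&=3.8\times10^{-11}\,L\beta^2m^3,\\
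\Gamma_-&=4.9\times10^{-11}\,\beta^3m^3 ,
\end{align}
and choose any $L\le24$ such that
\begin{equation}
2.5\times10^{16}\,\beta^2m^2L^{7/2}\,{\rm e}^{-2L/(1+\beta)}\le0.045 .
\label{Lcond}
\end{equation}
The value $L=24$ works throughout (\ref{range}). For $\beta=0.012$, one may use $L=21$ up to $m=0.51$ GeV and $L=22.5$ at $m=1.55$ GeV.

At $\Gamma=\Gamma_+$ we have $\Lambda=1.0\times10^9L\beta^2m$. The left side of (\ref{Lcond}) is then the bound (\ref{tail}) divided by $Y_{\rm obs}$. The same condition implies $2\Lambda L^2{\rm e}^{-L}\le2.8\,\beta L^{5/4}<3$, so $\zeta<9/2$ as required. The first term of (\ref{upper}) equals $0.954\,Y_{\rm obs}$. Thus $Y_\infty\le Y_{\rm obs}$.

At $\Gamma=\Gamma_-$ we must check that $\Sigma(k_s)\ge Y_s$. Because $E'\le{\rm e}^{\xi}E$, expression (\ref{source}) with $a=2/(1-\beta)$ bounds the production from below, provided $c$ and $\Lambda$ are evaluated with the degrees of freedom at $x=10$. This gives $\Sigma(k_s)\gtrsim10^{-7}c\Lambda$ and $Y_s\le80c\beta^3/\Lambda$, with $\Lambda\ge6\times10^8\beta^3m$. Their ratio exceeds $4\times10^8\beta^3m^2\ge4$. Then (\ref{lower}) applies and gives $Y_\infty>Y_{\rm obs}$.

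By continuity there is a width $\Gamma_*$, with $\Gamma_-<\Gamma_*\le\Gamma_+$, at which $\Omega h^2=0.120$. At $x=3$ the annihilation rate $12\Gamma_*{\rm e}^{-x}$ of a slow particle exceeds $1.8\times10^8\beta^3m\,H$. This is at least $18H$ in the range (\ref{range}), and above $100H$ for our benchmarks. The solution is therefore a thermal relic. By (\ref{qGamma}), its charge obeys
\begin{equation}
q\le q_+=6.4\times10^{-9}\,\frac{L\,\beta^{3/2}}{\sqrt{Nb(1-b)}}\left(\frac{m}{\rm GeV}\right)^2 .
\label{main}
\end{equation}
This is our main result.

The interval between $\Gamma_-$ and $\Gamma_+$ spans three decades, but the comparison with direct searches needs only its upper end. The thin shell example suggests that $\Gamma_*$ is near $\Gamma_+/2$. We have not proved this and do not use it.

\subsection{Direct search}

At the momentum transfers of direct searches only the photon contributes. The reference cross section on electrons is
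\begin{equation}
\bar\sigma_e=\frac{16\pi q^2}{\alpha^2m_e^2}=1.4\times10^{-15}q^2\ {\rm cm}^2 .
\end{equation}
DAMIC-M excludes the freeze-in benchmark for a massless mediator up to $m=0.49$ GeV \cite{DAMIC}. That benchmark is $q=1.94\times10^{-11}$ at $m=1$ MeV \cite{BMP}. It scales roughly as $g_*^{3/4}N^{-1/2}$, and at $m=0.5$ GeV one has $g_*\approx55$ and a continuum value $N\approx4$. At these masses the event rate is proportional to $q^2/m$. We therefore take the limit to be
\begin{equation}
q_{\rm lim}\approx3\times10^{-11}\,(m/0.5\ {\rm GeV})^{1/2}.
\label{limit}
\end{equation}
This conversion is approximate, at the level of perhaps $30\%$, and above 1 GeV it is an extrapolation.

Equation (\ref{main}) favors a large $N$. A vector meson with branching ratio ${\rm Br}_{ee}$ into $e^+e^-$ contributes $9\,{\rm Br}_{ee}/\alpha^2$ at its peak. With the values in \cite{PDG}, this is $12.5$ for the $\omega$, $50$ for the $\phi$ and $1.0\times10^4$ for the $J/\psi$. At the $\omega$, the $\rho$ and the leptons bring the total to about 20. These are vacuum values. Thermal broadening of the mesons, which we neglect, matters only at $T\gtrsim0.1$ GeV, before the stage $x>2L$ governed by (\ref{key}).

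\begin{table*}
\caption{Benchmarks with $\beta=0.012$. The values of $g_X$, $\delta$ and $q_+$ correspond to $\Gamma=\Gamma_+$ and are upper bounds on those that give $\Omega h^2=0.120$. The decay length $c\tau$ of the $Z'$ is a lower bound.}
\label{tab}
\centering
\begin{tabular}{lcccccccccc}
\hline
Peak & $M$ (GeV) & $m$ (GeV) & $N$ & $b$ & $L$ & $g_X/10^{-6}$ & $\delta/10^{-6}$ & $c\tau$ (mm) & $q_+/10^{-11}$ & $q_{\rm lim}/10^{-11}$\\
\hline
$\omega$ & 0.783 & 0.391 & 20 & 0.1 & 21 & 4.5 & 1.5 & 2.6 & 2.0 & 2.7\\
$\phi$ & 1.019 & 0.510 & 50 & 0.1 & 21 & 5.9 & 1.3 & 1.2 & 2.2 & 3.0\\
$J/\psi$ & 3.097 & 1.548 & $10^4$ & 0.1 & 22.5 & 19 & 0.28 & 0.04 & 1.5 & 5.3\\
$J/\psi$ & 3.097 & 1.548 & $10^4$ & 0.02 & 22.5 & 18 & 0.63 & 0.008 & 3.2 & 5.3\\
\hline
\end{tabular}
\end{table*}

Table \ref{tab} lists four benchmarks, all with $q_+<q_{\rm lim}$. For the $\omega$ and the $\phi$, the margin is comparable to the uncertainty in (\ref{limit}) and to the omitted $O(b)$ term. For the $J/\psi$ it is a factor of 3.5, and the inequality still holds when $b$ is reduced to $0.02$. At the weak scale masses of \cite{CY}, the $m^2$ growth of (\ref{main}) puts $q_+$ far above the direct limits, so we make no claim there.

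Arguments based on large-scale magnetic fields and plasma instabilities give stronger limits, of order $q\lesssim10^{-13}m/{\rm GeV}$ or below \cite{mag}. Taken at face value, they exclude our benchmarks together with the freeze-in benchmark. Their uncertainties are large and, as in \cite{BMP}, we do not impose them.

\subsection{Indirect search}

Resonant annihilation ends at $k\simeq2p_L$, that is at $T\sim\beta m/L$. For Table \ref{tab} this is above $0.2$ MeV, long before nuclei can be photodissociated.

At later times a pair is nearly at rest and annihilates off the pole. The sum of photon and $Z'$ exchange is then the photon amplitude times $M^2/(M^2-4m^2)=\beta^{-2}$, so
\begin{equation}
\sigma v=\frac{\pi\alpha^2q^2N}{m^2\beta^4}.
\end{equation}
This is at most $5\times10^{-33}\,{\rm cm^3/s}$ for the $\omega$ benchmark and is below $10^{-30}\,{\rm cm^3/s}$ for all four. The CMB limit at these masses is of order $10^{-27}\,{\rm cm^3/s}$ \cite{Planck}.

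A halo reaches the pole again only if it contains relative velocities of $2\beta$. For a Maxwellian halo with one-dimensional dispersion $v_0$, the narrow width average \cite{GS,BCDJ} is
\begin{equation}
\langle\sigma v\rangle=\frac{6\pi^{3/2}\,\Gamma}{m^3v_0^3}\,{\rm e}^{-\beta^2/v_0^2}.
\end{equation}
For $\beta=0.012$ this is negligible in galaxies. In a rich cluster it is at most $3\times10^{-27}\,{\rm cm^3/s}$ for $v_0=1000$ km/s, and $9\times10^{-26}\,{\rm cm^3/s}$ for $v_0=1200$ km/s.

The photon flux is $N_\gamma\langle\sigma v\rangle J/16\pi m^2$, where $N_\gamma$ is the number of photons per annihilation and $J=\int\rho^2\,d\ell\,d\Omega$. As an estimate, take $N_\gamma\sim1$ and a Coma-like $J\sim3\times10^{17}\,{\rm GeV^2cm^{-5}}$. For the $\omega$ benchmark the two dispersions give about $10^{-10}$ and $3\times10^{-9}\,{\rm cm^{-2}s^{-1}}$. The Fermi-LAT limit for Coma is a few times $10^{-9}\,{\rm cm^{-2}s^{-1}}$ \cite{Coma}. This is why we do not lower $\beta$ further, although (\ref{main}) would improve.

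The lines considered in \cite{CY} are absent here. The $\gamma Z$ and $\gamma Z'$ channels are closed at rest, and $\gamma\gamma$ is of order $q^4$. On the $\omega$ peak, however, about $5\%$ of annihilations give $\pi^0\gamma$, a channel familiar from sub-GeV vector portals \cite{Hazma}. The result is a line at $(M^2-m_\pi^2)/2M=380$ MeV. It would come from massive clusters and not from the Galactic center.

\section{Collider Implication}

\subsection{LHC and ILC}

The monojet and single photon rates of \cite{CY} are proportional to $\delta^2b$. With $\delta\lesssim10^{-6}$ they are unobservable. Electroweak precision data and prompt dilepton searches are likewise insensitive to such a mixing.

\subsection{Beam dump experiments}

Since $b\ll1$, the $Z'$ behaves as a visibly decaying dark photon with mixing $\epsilon$. Existing beam dump and supernova exclusions for such a particle end near the $\rho$ mass; see \cite{CE} for a review. We have chosen benchmarks with $M\ge m_\omega$ for this reason, although (\ref{main}) gives smaller charges at lower masses. On the $\omega$ and $\phi$ peaks the decay length is at least a millimeter. These cases are targets for displaced decay searches with a short baseline.

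\section{Conclusion}

The hidden fermion of the Stueckelberg model can freeze out with the full observed density at a charge nine orders of magnitude below the one originally proposed. No field or operator has to be added. The central step is inequality (\ref{key}), which bounds the surviving number for any shape of the isotropic momentum distribution. It uses only the kinematics of a narrow resonance near threshold, so it applies to other models with such a resonance.

The solution is tuned. It needs $M/2m-1\simeq7\times10^{-5}$, and our benchmarks also place $M$ on a vector meson peak. The derivation is at leading order in $b$, and it bounds the required charge rather than fixing it. Viability also assumes that the magnetic field limits are not imposed. Subject to these conditions, a thermal relic with $q\lesssim2\times10^{-11}$ is consistent with direct searches and the CMB, and larger electron recoil exposures will probe the charges just below this bound.

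\end{document}
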